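\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\diamond$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Counterexamples and a Threshold for Biclique Extremality\\ of Antiferromagnetic Ising Occupancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davies and LeBlanc conjectured that, among $\Delta$-regular graphs, the biclique
$K_{\Delta,\Delta}$ maximizes the occupancy fraction of the antiferromagnetic
Ising model at every temperature and every fugacity $\lambda\le1$. We disprove
this for each $\Delta\ge5$: at any $0<\lambda<1$ and sufficiently low
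temperature, the hypercube has larger occupancy fraction. We then determine where
the conjectured inequality holds when the degree is large and the coupling has
order $1/\Delta$. Inside the tree uniqueness region the biclique is the only
connected maximizer, with a gap controlled by the number of closed walks of
length four. Inside the non-uniqueness region it is not a maximizer.
\end{abstract}

\section{Introduction}

The complete bipartite graph, or biclique, $K_{\Delta,\Delta}$ is extremal for
many counting problems on $\Delta$-regular graphs. It has the most independent
sets per vertex \cite{Kahn,Zhao}. Davies, Jenssen, Perkins and Roberts
\cite{DJPR} strengthened this by showing that it maximizes the \emph{occupancy
fraction} of the hard-core model at every fugacity. This fraction is the
derivative of the free energy with respect to the logarithm of the fugacity. For
the antiferromagnetic Ising model, Sah, Sawhney, Stoner and Zhao \cite{SSSZ}
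proved that the biclique maximizes the free energy. Davies and LeBlanc
\cite[Conjecture 5]{DL} made two conjectures about this model: that the biclique
also maximizes the occupancy fraction, and that the clique minimizes the free
energy. Lee and Seo \cite{LS} have proved the second. For the first, the best
result known to us is the computer-assisted Theorem 4 of \cite{DL}. It treats
$\Delta=3$ and fugacities $\lambda\le cB$, where $B$ is the edge activity and $c$
lies between $3/10$ and $1/2$, depending on $B$.

We show that the first conjecture is false for every $\Delta\ge5$, the hypercube
being a counterexample at low temperature (Theorem \ref{thm:cube}). We also find
the statement that replaces it at large degree (Theorem \ref{thm:threshold}). Fix
$0<\lambda<1$ and $J>0$, put $B=e^{-2J/\Delta}$, and let $\Delta$ be large. If
$(J,\lambda)$ lies strictly inside the limiting uniqueness region of the regular
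tree, then the conjectured inequality holds for all $\Delta$-regular graphs, with
equality only for disjoint unions of bicliques. If it lies strictly outside, then
the inequality fails for $K_{\Delta+1,\Delta+1}$ minus a perfect matching. One
identity gives both conclusions. Its leading coefficient changes sign at the
threshold.

The method of \cite{DL} is a linear program over local views, whose number grows
quickly with $\Delta$. Our proofs use no computation. The first is a cluster
expansion in which tree terms cancel between regular graphs, a device used for
extremal problems in \cite{DJP}. The second compares Glauber generators through a
Poisson equation, as in Stein's method for Ising models \cite{BN,RR} and in
refined mean-field approximation \cite{GVH}. The new step is to evaluate the
biclique's solution of this equation on the local fields at the two ends of every
edge of an arbitrary graph. After symmetrization, the error is essentially a sum
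of squares. This makes the comparison accurate even for graphs very close to a
biclique.

\section{Preliminaries}

\subsection{Regular Graphs and Occupancy}

Throughout, $G$ is a finite simple $\Delta$-regular graph with vertex set $V$,
$n=|V|$, adjacency matrix $A$ and neighborhoods $N(v)$. We abbreviate
$K=K_{\Delta,\Delta}$. For $0<B<1$ and $0<\lambda\le1$, the antiferromagnetic
Ising model chooses an \emph{occupied} set $O\subseteq V$ with probability
proportional to $B^{\mathrm{mono}(O)}\lambda^{|O|}$. Here $\mathrm{mono}(O)$
counts the edges with both ends or neither end in $O$. Let $Z_G$ be the
normalizing constant. The occupancy fraction is
\[
\alpha_G=\frac{\E|O|}{n}=\frac1n\,\lambda\partial_\lambda\log Z_G .
\]
The conjecture of \cite{DL} states that $\alpha_G\le\alpha_K$ for all
$\Delta\ge3$ and all $G$, $B$ and $\lambda$.

A \emph{random triple} $(u,v,w)$ consists of a uniform vertex $u$ and two
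independent uniform neighbors $v,w$ of $u$. We define the \emph{defect} of $G$ by
\begin{equation}\label{eq:defect}
\delta(G)=\frac{\E\,|N(v)\triangle N(w)|}{2\Delta}=1-\frac{\tr A^4}{n\Delta^3}.
\end{equation}
The two expressions agree because $\E|N(v)\cap N(w)|=\tr A^4/(n\Delta^2)$. Both
$\alpha_G$ and $\delta(G)$ are averages over the components of $G$, weighted by
size.

\begin{lemma}\label{lem:defect}
We have $\delta(K)=0$. If $G$ is connected and $G\ne K$, then
$\delta(G)\ge\Delta^{-3}$.
\end{lemma}

\emph{Proof.} The first claim is immediate. If all neighbors of some vertex $u$
have the same neighborhood $W$, then $N(u)$ and $W$ are disjoint and span a
component isomorphic to $K$. So for connected $G\ne K$ and every $u$, we have
$N(v)\ne N(w)$ with probability at least $2/\Delta^2$. \qed

\subsection{Local Fields and the Mean-Field Map}

The notation of this subsection is used in Sections \ref{sec:compare} and
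\ref{sec:threshold}. Fix $J,h>0$ and put
\begin{equation}\label{eq:scaling}
\eps=1/\Delta,\qquad B=e^{-2J\eps},\qquad \lambda=e^{-2h}.
\end{equation}
Constants $c,C>0$ and implied constants may depend on $J$ and $h$, but not on
$\Delta$ or $G$. Let $\sigma_v=-1$ for $v\in O$ and $\sigma_v=1$ otherwise. The
probability of $\sigma$ is proportional to
$\exp(-J\eps\sum_{uv\in E(G)}\sigma_u\sigma_v+h\sum_v\sigma_v)$, and the
magnetization is
\[
M_G=\frac1n\sum_v\E\sigma_v=1-2\alpha_G .
\]
Define the \emph{local field} and the \emph{mean-field map} by
\[
x_v=\eps\sum_{u\in N(v)}\sigma_u,\qquad f(x)=\tanh(h-Jx).
\]
Given all other spins, $\sigma_v$ has mean $f(x_v)$.

The decreasing map $f$ has a unique fixed point $m$, and $0<m<1$. Put
\[
\kappa=|f'(m)|=J(1-m^2).
\]
On the $\Delta$-regular tree the cavity recursion is
$z\mapsto h-(\Delta-1)\artanh(\tanh(J\eps)\tanh z)$. The modulus of its derivative
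at the fixed point tends to $\kappa$, so $\kappa=1$ is the limiting tree
uniqueness threshold. Explicitly, $\kappa>1$ if and only if $J>1$ and
$h<\artanh s+Js$, where $s=\sqrt{1-1/J}$.

\begin{lemma}\label{lem:map}
If $\kappa<1$, the iterated images $f^k([-1,1])$ decrease to $\{m\}$; in this case
put $a=b=m$. If $\kappa>1$, there is exactly one pair $a>b$ with $f(a)=b$ and
$f(b)=a$. In both cases
\[
a+b>0,\qquad r:=J^2(1-a^2)(1-b^2)<1,\qquad
\sgn\bigl(1-J(1-ab)\bigr)=\sgn(1-\kappa).
\]
\end{lemma}

\emph{Proof.} We use the standard Schwarzian argument \cite{Singer}. The
Schwarzian derivative of $f$ is $-2J^2$, so that of $F=f\circ f$ is negative.
Equivalently, $(F')^{-1/2}$ is strictly convex. Hence $F'=1$ at no more than two
points, and $F$ has at most three fixed points. A 2-cycle of $f$ has one point on
each side of $m$, so there is at most one. If there is one, Rolle's theorem gives
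points on both sides of $m$ where $F'=1$, and convexity gives $\kappa^2=F'(m)>1$.
Conversely, if $\kappa>1$ then $F(x)>x$ just to the right of $m$, while $F(1)<1$.
So a 2-cycle exists. The intervals $f^k([-1,1])$ decrease to an interval whose
endpoints are exchanged by $f$. For $\kappa<1$ this interval must be $\{m\}$.

The displayed claims are clear when $a=b=m$. For a 2-cycle we have
$\artanh a=h-Jb$ and $\artanh b=h-Ja$. Adding gives
$(\artanh a+\artanh b)+J(a+b)=2h$. Both terms on the left have the sign of $a+b$,
so $a+b>0$. Subtracting gives $\theta:=\artanh a-\artanh b=J(a-b)>0$. Since
\[
\tanh\theta=\frac{a-b}{1-ab},\qquad
\sinh\theta=\frac{a-b}{\sqrt{(1-a^2)(1-b^2)}},
\]
we obtain $J(1-ab)=\theta/\tanh\theta>1$ and $r=(\theta/\sinh\theta)^2<1$. \qed

\medskip
We also need two estimates that hold on both sides of the threshold. The first
follows an argument of Chatterjee \cite{Chatterjee}.

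\begin{lemma}\label{lem:moments}
Let $e\in\{0,\pm1\}^V$ have $k$ nonzero entries, where $1\le k\le2\Delta$. Put
$Y=\sum_te_t\sigma_t$ and $\xi=\sum_te_t(\sigma_t-f(x_t))$. Then
$\|\xi\|_p\le C_p\sqrt k$ for every even $p\ge2$, and $\E Y^2\ge ck$.
\end{lemma}

\emph{Proof.} Changing one spin changes $\xi$ by at most
$2+2J\eps k\le\eta:=2+4J$. Let $\xi_t$ be $\xi$ evaluated with $\sigma_t$ set to
$1$. The variable $\sigma_t-f(x_t)$ is orthogonal to every function of the other
spins. Therefore
\[
\E\xi^p=\sum_te_t\,\E\bigl[(\sigma_t-f(x_t))(\xi^{p-1}-\xi_t^{p-1})\bigr]
\le2k(p-1)\eta\,(\|\xi\|_p+\eta)^{p-2}.
\]
So either $\|\xi\|_p\le\eta$ or $\|\xi\|_p^2\le2^{p-1}(p-1)\eta k$. The same
orthogonality gives
\[
\E Y\xi=\sum_te_t^2\,\E\bigl(1-f(x_t)^2\bigr)\ge k\sech^2(h+J).
\]
Cauchy--Schwarz and the case $p=2$ now give $\E Y^2\ge ck$. \qed

\section{Low-Temperature Counterexample}

In this section $\Delta$ and $\lambda$ are fixed and $B$ tends to zero. Let $Q$ be
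the hypercube of dimension $\Delta$.

\begin{theorem}\label{thm:cube}
Let $\Delta\ge5$ and $0<\lambda<1$. Put $\omega=\frac12$ if $\Delta=5$ and
$\omega=1$ otherwise. As $B\to0$,
\[
\alpha_Q-\alpha_K=\frac{\omega}{2\Delta}\binom\Delta2\binom\Delta3
\Bigl(\frac1\lambda-\lambda\Bigr)B^{5\Delta-12}+O(B^{5\Delta-11}).
\]
In particular, $\alpha_Q>\alpha_K$ for all sufficiently small $B>0$.
\end{theorem}

For $\Delta=5$ the leading term is $5(\lambda^{-1}-\lambda)B^{13}$.

We expand about a ground state. Let $G$ be bipartite with sides $V_+$ and $V_-$,
and write the occupied set as $V_-\triangle S$. Its monochromatic edges form the
edge boundary $\partial S$. Thus $Z_G=\lambda^{n/2}\sum_{s=0}^nW_s$, where
\[
W_s=\sum_{|S|=s}B^{|\partial S|}\lambda^{|S\cap V_+|-|S\cap V_-|}.
\]
Define $c_k$ by the formal identity $\log\sum_sW_st^s=\sum_{k\ge1}c_kt^k$. The
first four coefficients cannot distinguish the occupancy fractions of two graphs:

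\begin{lemma}\label{lem:trees}
For $k\le4$, the quantity $n^{-1}\lambda\partial_\lambda c_k$ is the same for all
bipartite $\Delta$-regular graphs.
\end{lemma}

\emph{Proof.} Put $z_v=B^\Delta\lambda^{\pm1}$ for $v\in V_\pm$, and
$\zeta=-I+(B^{-2}-1)A$. Then
\[
W_s=\frac1{s!}\sum_{v_1,\dots,v_s}\prod_iz_{v_i}\prod_{i<j}(1+\zeta_{v_iv_j}).
\]
Mayer's formula, an identity of formal power series \cite{SS}, gives
\[
c_k=\frac1{k!}\sum_{\Gamma}\sum_{v_1,\dots,v_k}\prod_iz_{v_i}
\prod_{ij\in\Gamma}\zeta_{v_iv_j},
\]
where $\Gamma$ runs over connected graphs on $\{1,\dots,k\}$. Expand each $\zeta$
into its two terms. Contract the edges that carry $I$, and merge parallel edges
that carry $A$. Up to a factor depending only on $B$, each resulting term is a sum
of $\prod_iz_{v_i}$ over the homomorphisms to $G$ from a connected graph $H$ on
$j\le4$ vertices.

If $H$ has a loop or an odd cycle, the sum is empty. If $H$ is a tree, there are
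two ways to assign its color classes to $V_+$ and $V_-$. Each gives
$(n/2)\Delta^{j-1}$ homomorphisms and determines $\prod_iz_{v_i}$. The only
remaining case is that $H$ is a 4-cycle. Then $k=4$, no edge was contracted, and
$\prod_iz_{v_i}=B^{4\Delta}$ does not depend on $\lambda$. \qed

\medskip
\emph{Proof of Theorem \ref{thm:cube}.} Let $G$ be $K$ or $Q$. It has an
automorphism $\tau$ that exchanges the sides. The bijection
$S\mapsto\tau(V\setminus S)$ shows that $W_s=W_{n-s}$. Hence
\[
Z_G=2\lambda^{n/2}(1+W_1+\dots+W_4+U_G),\qquad
U_G=\sum_{5\le s<n/2}W_s+\tfrac12W_{n/2}.
\]
Put $N=5\Delta-12$. We write $\equiv$ for congruence modulo $B^{N+1}$ of power
series in $B$ whose coefficients are Laurent polynomials in $\lambda$.

In a bipartite graph, a set of $s\le4$ vertices spans at most $s$ edges. So
$B^{s(\Delta-2)}$ divides $W_s$ for $s\le4$. A product of such $W_s$ whose indices
sum to at least five is divisible by $B^{5\Delta-10}$. Consequently
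\begin{equation}\label{eq:small}
\log(1+W_1+\dots+W_4)\equiv c_1+\dots+c_4 .
\end{equation}

In $Q$, a set of size $s$ satisfies $|\partial S|\ge s(\Delta-\log_2s)$
\cite{Hart}. This bound is concave in $s$. It exceeds $N$ at $s=5$, since
$5\log_25<12$. It also exceeds $N$ at $s=2^{\Delta-1}$, since
$2^{\Delta-1}>5\Delta-12$ for $\Delta\ge5$. Hence $U_Q\equiv0$.

In $K$, a set with $i$ and $j$ vertices on the two sides has
$|\partial S|=\Delta s-2ij$, where $s=i+j$. For $s=5$ this equals $N$ when
$\{i,j\}=\{2,3\}$, and is larger otherwise. For $6\le s\le\Delta$,
\[
\Delta s-2ij\ \ge\ \Delta s-s^2/2\ \ge\ 6\Delta-18\ \ge\ N .
\]
The first inequality is strict unless $i=j$, and sets with $i=j$ have weight
independent of $\lambda$. So $B^N$ divides $U_K$, and
\[
\lambda\partial_\lambda U_K\equiv
\omega\binom\Delta2\binom\Delta3(\lambda-\lambda^{-1})B^N .
\]

For both graphs $B^N$ divides $U_G$, so (\ref{eq:small}) gives
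\[
\alpha_G\equiv\frac12+\frac1n\,\lambda\partial_\lambda(c_1+\dots+c_4+U_G).
\]
By Lemma \ref{lem:trees} the $c_k$ cancel in $\alpha_Q-\alpha_K$, which leaves the
stated term. For fixed $\lambda$, both occupancy fractions are rational functions
of $B$ that are regular at $0$. The congruence therefore gives the error bound.
\qed

\section{Comparison with the Biclique}\label{sec:compare}

We return to the scaling (\ref{eq:scaling}) and assume $\kappa\ne1$. Let
$\Sigma=\{(a,b),(b,a)\}$, with $a,b$ as in Lemma \ref{lem:map}. Call a family of
regular graphs \emph{concentrated} if
\[
\Prob\bigl(\dist((x_u,x_v),\Sigma)>\eps^{1/3}\bigr)=O(\eps^5)
\]
uniformly over its members and their edges $uv$. Constants in this section may
also depend on the family.

\begin{theorem}\label{thm:compare}
Consider a concentrated family of connected regular graphs that contains every
$K_{\Delta,\Delta}$. There are $c>0$ and $\Delta_0$ such that each member $G$ of
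degree $\Delta\ge\Delta_0$ satisfies
\[
\sgn(1-\kappa)\,(M_G-M_K)\ \ge\ c\,\eps\,\delta(G).
\]
\end{theorem}

The proof needs a test function adapted to the biclique, and an identity that
applies it to other graphs.

\subsection{Test Function}

The Glauber generator
\[
\mathcal LF(\sigma)=\sum_w\rho_w\bigl(F(\sigma^w)-F(\sigma)\bigr),\qquad
\rho_w=\frac{1-\sigma_wf(x_w)}2,
\]
satisfies $\E\mathcal LF=0$ for every $F$. Here $\sigma^w$ is $\sigma$ with the
spin at $w$ reversed. Note that $\rho_w\ge(1-\tanh(h+J))/2>0$. On $K$, the
generator acts on functions of the average spins $x,y$ of the two sides as
$L=L_1+L_2$, where
\[
L_1g(x,y)=\frac1\eps\sum_{s=\pm1}\frac{1+sx}2\cdot\frac{1-sf(y)}2\,
\bigl(g(x-2\eps s,y)-g(x,y)\bigr),
\]
and $L_2$ is the same with the roles of $x$ and $y$ exchanged. We solve the
Poisson equation for $L$ to high order near $\Sigma$.

\begin{lemma}\label{lem:poisson}
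There are a polynomial $\mu(\eps)$ and a smooth function $g(x,y;\eps)$, symmetric
in $x$ and $y$, such that
\begin{equation}\label{eq:poisson}
\frac{x+y}2+Lg(x,y)-\mu(\eps)
\end{equation}
is $O(1)$ on $[-1,1]^2$ and is $O(\eps^5)$ within distance $\eps^{1/3}$ of
$\Sigma$. At $\eps=0$, the mixed derivative $g_{xy}$ takes on $\Sigma$ the value
\begin{equation}\label{eq:gamma}
\gamma=\frac{Jr\,(a+b)\bigl(1-J(1-ab)\bigr)}{4(1-r)^2},
\end{equation}
which has the sign of $1-\kappa$.
\end{lemma}

\emph{Proof.} Put $X=x-a$, $Y=y-b$, $p=J(1-a^2)$ and $q=J(1-b^2)$, so that
$pq=r$. Then
\begin{align*}
f(y)-x&=-X-pY-JapY^2+O(|Y|^3),\\
f(x)-y&=-Y-qX-JbqX^2+O(|X|^3).
\end{align*}
If $g$ is a polynomial in $X,Y,\eps$, then $Lg$ is analytic in these variables,
and
\[
L_1g=(f(y)-x)g_x+\eps(1-xf(y))g_{xx}+\cdots,
\]
where the $k$th term is an analytic multiple of $\eps^{k-1}\partial_x^kg$. Give
$X$ and $Y$ weight one, and give $\eps$ weight two. Then $L$ is the sum of the
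weight-preserving operator
\[
L^0=-(X+pY)\partial_X-(Y+qX)\partial_Y
+\eps\bigl((1-a^2)\partial_X^2+(1-b^2)\partial_Y^2\bigr)
\]
and terms that raise the weight.

On homogeneous polynomials in $X,Y$ of degree $j\ge1$, the first-order part of
$L^0$ has eigenvalues $-i(1+\sqrt r)-(j-i)(1-\sqrt r)$ for $0\le i\le j$. These
are nonzero because $r<1$. The second-order part raises the power of $\eps$. So on
the polynomials of each weight, taken modulo pure powers of $\eps$, the operator
$L^0$ is block triangular and invertible.

For $k=1,\dots,14$ in turn, we can therefore choose the weight-$k$ part of a
polynomial $\hat g$ so that the weight-$k$ part of $(x+y)/2+L\hat g$ depends only
on $\eps$. Collect these parts and the constant $(a+b)/2$ in $\mu$. With $\hat g$
in place of $g$, the Taylor series of (\ref{eq:poisson}) has only terms of weight
at least $15$. Hence (\ref{eq:poisson}) is $O(\eps^5)$ when
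$|X|,|Y|\le\eps^{1/3}$.

If $a=b$, let $g(x,y)=\frac12(\hat g(x,y)+\hat g(y,x))$. Otherwise let
$g(x,y)=(\chi\hat g)(x,y)+(\chi\hat g)(y,x)$, where $\chi$ is a fixed smooth
cutoff that equals one near $(a,b)$ and is supported in $\{x>y\}$. Since $L$
commutes with the exchange of $x$ and $y$, the bound $O(\eps^5)$ holds near
$\Sigma$. The bound $O(1)$ holds because the derivatives of $g$ are bounded on
compact sets, uniformly for $0\le\eps\le1$.

To compute $\gamma$, set $\eps=0$ and write
\[
\hat g=g_1X+g_2Y+\tfrac12g_{11}X^2+\gamma XY+\tfrac12g_{22}Y^2+\cdots.
\]
The linear terms of (\ref{eq:poisson}) give $g_1+qg_2=g_2+pg_1=\frac12$, so
\[
g_1=\frac{1-q}{2(1-r)},\qquad g_2=\frac{1-p}{2(1-r)}.
\]
The terms in $X^2$, $Y^2$ and $XY$ give
\[
g_{11}+q\gamma=-Jbqg_2,\qquad g_{22}+p\gamma=-Japg_1,\qquad
2\gamma+pg_{11}+qg_{22}=0 .
\]
Thus $2(1-r)\gamma=Jr(ag_1+bg_2)$. Since $a(1-q)+b(1-p)=(a+b)(1-J(1-ab))$, this is
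(\ref{eq:gamma}). Lemma \ref{lem:map} gives the sign. \qed

\subsection{Symmetrized Identity}

Let
\[
D(z,y)=\frac{g(z+\eps,y)-g(z-\eps,y)}{2\eps}.
\]
For a vertex $u$ and $v,w\in N(u)$, define
\begin{align*}
R&=\bigl(f(x_w)-f(x_v)\bigr)
\bigl(D(x_u-\eps\sigma_w,x_v)-D(x_u-\eps\sigma_v,x_w)\bigr),\\
T&=\mathbf 1_{\{w\in N(v)\}}\;4\eps\rho_w\int_0^1\!\!\int_0^1
g_{xy}(x_u-2\eps\sigma_ws,\;x_v-2\eps\sigma_wt)\,ds\,dt .
\end{align*}
We write $\langle\cdot\rangle$ for expectation over both the spins and an
independent random triple. The symbol $\E$ refers to the spins alone.

\begin{lemma}\label{lem:identity}
On every regular graph, $\langle Lg(x_u,x_v)\rangle+\langle R+T\rangle=0$.
\end{lemma}

\emph{Proof.} Fix an edge $uv$ and apply $\mathcal L$ to $g(x_u,x_v)$. Reversing
$\sigma_w$ changes the first argument if $w\in N(u)$, and the second if
$w\in N(v)$. When both change, the increment is the sum of the two separate
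increments and a mixed second difference. Thus
$\mathcal Lg(x_u,x_v)=S_1+S_2+S_3$, where
\[
S_1=\sum_{w\in N(u)}\rho_w\bigl(g(x_u-2\eps\sigma_w,x_v)-g(x_u,x_v)\bigr),
\]
$S_2$ is the corresponding sum over $N(v)$, and $S_3=\eps\sum_{w\in N(u)}T$.

Replacing $\rho_w$ by $(1-\sigma_wf(x_v))/2$ turns $S_1$ into $L_1g(x_u,x_v)$.
The increment of $g$ in $S_1$ equals $-2\eps\sigma_wD(x_u-\eps\sigma_w,x_v)$.
Therefore
\[
S_1=L_1g(x_u,x_v)+\eps\sum_{w\in N(u)}
\bigl(f(x_w)-f(x_v)\bigr)D(x_u-\eps\sigma_w,x_v).
\]
Now average over the spins and over ordered edges $(u,v)$. Exchanging $v$ and $w$
shows that the last term has mean $\frac12\langle R\rangle$. By the symmetry of
$g$, the term $S_2-L_2g(x_u,x_v)$ has the same mean. The mean of $S_3$ is
$\langle T\rangle$, and the mean of $\mathcal Lg(x_u,x_v)$ is zero. \qed

\medskip
\emph{Proof of Theorem \ref{thm:compare}.} By regularity,
$\langle x_u\rangle=\langle x_v\rangle=M_G$. Lemmas \ref{lem:poisson} and
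\ref{lem:identity}, together with concentration, give
$M_G=\mu(\eps)+\langle R+T\rangle+O(\eps^5)$. On $K$ we have $x_v=x_w$ and there
are no triangles, so $R=T=0$. Hence
\begin{equation}\label{eq:difference}
M_G-M_K=\langle R+T\rangle+O(\eps^5).
\end{equation}
We claim that, for large $\Delta$, every fixed triple satisfies
\begin{equation}\label{eq:triple}
\sgn(\gamma)\,\E(R+T)\ \ge\ c\,\eps^2|N(v)\triangle N(w)|-C\eps^5 .
\end{equation}
This is trivial when $v=w$, so suppose $v\ne w$. Let $\mathcal E$ be the event
that $(x_u,x_v)$ and $(x_u,x_w)$ both lie within $\eps^{1/3}$ of $\Sigma$. For
large $\Delta$ they are then near the same point of $\Sigma$, because they share a
first coordinate. The complement of $\mathcal E$ has probability $O(\eps^5)$, and
all the variables below are bounded.

Suppose first that $v$ and $w$ are not adjacent. Condition on all spins except
$\sigma_v$ and $\sigma_w$. This fixes $x_v$, $x_w$ and
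$z=x_u-\eps\sigma_v-\eps\sigma_w$. The two free spins have means $f(x_v)$ and
$f(x_w)$. Since $T=0$, we obtain
\[
\E(R+T)=\E\bigl[(f(x_w)-f(x_v))(\phi(z,x_v)-\phi(z,x_w))\bigr],
\]
where
\[
\phi(z,y)=\sum_{s=\pm1}\frac{1+sf(y)}2\,D(z+\eps s,y).
\]
We have $\phi_y=g_{xy}+O(\eps)$. So on $\mathcal E$, $\phi_y(z,y)=\gamma+o(1)$ for
all $y$ between $x_v$ and $x_w$. Also $-f'\ge J\sech^2(h+J)$ on $[-1,1]$. The mean
value theorem gives
\[
\sgn(\gamma)\,\E(R+T)\ge c\,\E(x_v-x_w)^2-C\eps^5 .
\]
If $N(v)\ne N(w)$, apply Lemma \ref{lem:moments} with
$e=\mathbf 1_{N(v)}-\mathbf 1_{N(w)}$ to get
$\E(x_v-x_w)^2\ge c\eps^2|N(v)\triangle N(w)|$. This proves (\ref{eq:triple}) in
the first case.

Suppose next that $v$ and $w$ are adjacent. With $z'=x_u-\eps\sigma_w$,
\[
R=\bigl(f(x_w)-f(x_v)\bigr)\bigl(D(z',x_v)-D(z',x_w)\bigr)+O(\eps|x_v-x_w|).
\]
On $\mathcal E$, the first term is zero or has the sign of $\gamma$, and the
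second is $O(\eps^{4/3})$. On the same event, $\sgn(\gamma)T\ge c\eps$. Hence
$\sgn(\gamma)\,\E(R+T)\ge c\eps$ for large $\Delta$. This implies
(\ref{eq:triple}), because $|N(v)\triangle N(w)|\le2/\eps$.

Averaging (\ref{eq:triple}) and using (\ref{eq:defect}) and
(\ref{eq:difference}), we find
\[
\sgn(\gamma)\,(M_G-M_K)\ge c\,\eps\,\delta(G)-C\eps^5 .
\]
If $G=K$, the theorem is trivial. Otherwise $\eps\delta(G)\ge\eps^4$ by Lemma
\ref{lem:defect}, and for large $\Delta$ the error is absorbed by halving $c$.
\qed

\section{Threshold at Large Degree}\label{sec:threshold}

We can now decide the conjectured inequality on each side of $\kappa=1$. Let $K'$
be $K_{\Delta+1,\Delta+1}$ with a perfect matching removed.

\begin{theorem}\label{thm:threshold}
Fix $J,h>0$, and let $B=e^{-2J/\Delta}$ and $\lambda=e^{-2h}$.
\begin{enumerate}
\item[(i)] If $\kappa<1$, there are $c>0$ and $\Delta_0$ such that every
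$\Delta$-regular graph with $\Delta\ge\Delta_0$ satisfies
\[
\alpha_K-\alpha_G\ \ge\ \frac c\Delta\Bigl(1-\frac{\tr A^4}{n\Delta^3}\Bigr).
\]
In particular $\alpha_G\le\alpha_K$, with equality exactly when $G$ is a disjoint
union of copies of $K$.
\item[(ii)] If $\kappa>1$, then $\alpha_{K'}>\alpha_K$ for all sufficiently large
$\Delta$.
\end{enumerate}
\end{theorem}

In view of Theorem \ref{thm:compare}, only concentration remains to be checked.

\begin{lemma}\label{lem:unique}
If $\kappa<1$, the family of all regular graphs is concentrated.
\end{lemma}

\emph{Proof.} Lemma \ref{lem:moments} with $e=\mathbf 1_{N(v)}$ gives
\begin{equation}\label{eq:local}
x_v=\eps\sum_{u\in N(v)}f(x_u)+\psi_v,\qquad \|\psi_v\|_{30}=O(\eps^{1/2}).
\end{equation}
Call a fixed interval $I$ \emph{typical} if $\Prob(x_v\notin I)=O(\eps^{15})$,
uniformly in $G$ and $v$. Suppose $I$ is typical, and fix $\eta>0$. By Markov's
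inequality, outside an event of probability $O(\eps^{15})$, at most an $\eta/4$
fraction of the neighbors $u$ of $v$ have $x_u\notin I$, and $|\psi_v|\le\eta/2$.
In that case (\ref{eq:local}) places $x_v$ within $\eta$ of the interval $f(I)$.
So every neighborhood of $f(I)$ is typical.

The interval $[-1,1]$ is typical. By induction and continuity, so is every
neighborhood of $f^k([-1,1])$, for each fixed $k$. By Lemma \ref{lem:map}, every
neighborhood of $m$ is typical. Choose an interval $I$ around $m$ on which
$|f'|\le\kappa'<1$. Then
\[
|f(x_u)-m|\le\kappa'|x_u-m|+2\cdot\mathbf 1_{\{x_u\notin I\}},
\]
and (\ref{eq:local}) yields
\[
\max_v\|x_v-m\|_{30}\le\kappa'\max_v\|x_v-m\|_{30}+O(\eps^{1/2}).
\]
Thus $\|x_v-m\|_{30}=O(\eps^{1/2})$. Markov's inequality gives
$\Prob(|x_v-m|>\frac12\eps^{1/3})=O(\eps^5)$. \qed

\begin{lemma}\label{lem:ordered}
If $\kappa>1$, the graphs $K$ and $K'$, over all degrees, form a concentrated
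family.
\end{lemma}

\emph{Proof.} Let $\nu\in\{\Delta,\Delta+1\}$ be the size of a side, and let $x,y$
be the average spins on the two sides. The removed matching has total coupling
$O(1)$. So the logarithm of the weight of a configuration is
$\nu(h(x+y)-Jxy)+O(1)$.

Let $H(x)$ be the entropy of a $\pm1$ variable with mean $x$. The number of
configurations on one side with a given attainable average $x$ lies between
$e^{\nu H(x)}/(\nu+1)$ and $e^{\nu H(x)}$. Put
\[
\Phi(x,y)=H(x)+H(y)+h(x+y)-Jxy .
\]
Since $H'(x)=-\artanh x$ is infinite at $\pm1$, the maxima of $\Phi$ on $[-1,1]^2$
are interior. They satisfy $x=f(y)$ and $y=f(x)$. By Lemma \ref{lem:map}, the only
candidates are $(m,m)$ and the two points of $\Sigma$.

The Hessian of $\Phi$ has negative diagonal entries and determinant
$(1-x^2)^{-1}(1-y^2)^{-1}-J^2$. It is indefinite at $(m,m)$, because $\kappa>1$.
It is negative definite on $\Sigma$, because $r<1$. By symmetry and compactness,
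$\Phi\le\max\Phi-c\dist(\cdot,\Sigma)^2$ on the whole square. Bound the partition
function below by the contribution of an attainable pair within $O(1/\nu)$ of
$(a,b)$. This gives
\[
\Prob\bigl(\dist((x,y),\Sigma)>\tfrac12\eps^{1/3}\bigr)\le C\nu^4e^{-c\nu^{1/3}}.
\]
On every edge $uv$, the pair $(x_u,x_v)$ is within $O(\eps)$ of $(x,y)$ or
$(y,x)$. \qed

\medskip
\emph{Proof of Theorem \ref{thm:threshold}.} Recall that
$M_G-M_K=2(\alpha_K-\alpha_G)$. For connected graphs, (i) follows from Theorem
\ref{thm:compare} and Lemma \ref{lem:unique}. Averaging over components gives the
general case, and Lemma \ref{lem:defect} gives the equality statement. Part (ii)
follows from Theorem \ref{thm:compare} and Lemma \ref{lem:ordered}, since $K'$ is
connected and $\delta(K')>0$ for $\Delta\ge2$. \qed

\section{Conclusion and Future Work}

The occupancy conjecture of Davies and LeBlanc fails in every degree
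$\Delta\ge5$. The free energy gap between the biclique and another regular graph
is nonnegative \cite{SSSZ}, but it need not increase with $\lambda$ on $(0,1)$.
For fixed field and coupling $J/\Delta$, the conjectured inequality holds at large
degree on the uniqueness side of the tree threshold and fails on the other side.

Our results do not decide the degrees $\Delta=3,4$ or the critical curve
$\kappa=1$. The degree $\Delta_0$ in Theorem \ref{thm:threshold} depends on $J$
and $h$, and we do not know whether the biclique is optimal throughout the
uniqueness region for every $\Delta$. In the hard-core limit it is optimal at all
fugacities \cite{DJPR}, including those beyond uniqueness. The boundary of
extremality must therefore separate from the uniqueness threshold as the coupling
grows, and it would be of interest to locate it.

\end{document}
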